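\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.} }

\title{Signal Diversity and Good Aggregation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agents in a stochastic block network track a moving state by watching
their neighbors' past estimates. Dasaratha, Golub, and Hak showed that if
signal precisions are diverse, some equilibrium gives every agent an
aggregation error of order $1/n$. We give a short proof. We cap the
errors artificially, take a fixed point, and show that the cap does not
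bind. The key step is an identity, read off from first-order conditions,
which shows that two large groups of the same network type make almost
the same average error. No perturbation analysis of the updating weights
is needed. The proof covers every finite memory and gives an explicit
constant.
\end{abstract}
\maketitle

\section{Introduction}

A person who wants to know current conditions can consult the recent
decisions of others. Those decisions mix news with older information,
and when the old information is shared, averaging does not remove it.
\citet{DGH}, henceforth DGH, identify a way out. Neighbors with different
signal precisions mix news and old information in different proportions,
so an observer can separate the two. Their main theorem says that this
works in equilibrium: in a large stochastic block model with diverse
signals, everyone can learn the previous state with mean squared error
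of order $1/n$.

The difficulty is that old information is not exactly shared. Each agent
has her own random neighborhood, and her optimal weights depend on the
entire network. DGH handle this with a detailed perturbation analysis of
two rounds of updating. This paper gives a shorter proof with three
ingredients. The \emph{first} is a fixed point of a map in which errors
are scaled down whenever they exceed the target. The \emph{second} is
DGH's comparison of two groups of neighbors. The \emph{third}, which is
the new one, is an identity showing that the errors inherited by the two
groups nearly cancel. Besides counts of neighbors, the only fact we use
about the network is that its adjacency matrix is within $o(n)$ of its
mean in operator norm.

\runin{An example}
Suppose the state $\theta_t$ is a random walk with standard normal
increments. An observer sees a large group $I$ with signal precision $2$
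and a large group $J$ with precision $1$. Each member $j$ has a private
signal $s_j$ of $\theta_t$ and a nearly perfect estimate $r_j$ of
$\theta_{t-1}$. She plays about $(2s_j+r_j)/3$ if she is in $I$ and about
$(s_j+r_j)/2$ if she is in $J$. With bars denoting group averages,
\[
3\bar a_I-2\bar a_J\approx\theta_t+(\text{averaged signal noise})
+(\bar r_I-\bar r_J).
\]
On a complete network the last term is zero. On a random network, the
triangle inequality bounds it only by twice the largest error in the
$r_j$, which would allow errors to double every period. We show that in
fact it is negligible next to the averaged signal noise.

\subsection*{Outline}
Sections \ref{sec:model} and \ref{sec:eq} recall the model and its
equilibria. Section \ref{sec:main} states the theorem and explains the
argument. Section \ref{sec:lit} covers earlier work, and Section
\ref{sec:disc} the scope of the result. Appendix \ref{app:one} contains
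the complete proof for one period of memory, the case DGH write out.
Appendices \ref{app:memory} and \ref{app:prior} treat longer memory and
the stationary prior.

\section{Model}\label{sec:model}

The model is that of DGH.

\runin{The state}
For $t\in\mathbb Z$ we have $\theta_{t+1}=\rho\theta_t+\nu_{t+1}$, where
$0<|\rho|\le1$ and $\nu_t\sim\mathcal N(0,1)$.

\runin{Signals and observations}
Each node $j\in\{1,\dots,n\}$ has a neighborhood $N_j$, which may or may
not contain $j$. At date $t$ a new agent $(j,t)$ sees the actions
$a_{h,t-1},\dots,a_{h,t-m}$ of all $h\in N_j$, where $m\ge1$ is the
\emph{memory}. She also sees $s_{j,t}=\theta_t+\eta_{j,t}$, with
$\eta_{j,t}\sim\mathcal N(0,\sigma_j^2)$ and $\sigma_j^2>0$. The shocks
$\eta_{j,t}$ and $\nu_t$ are mutually independent. Everyone knows the
network and the variances.

\runin{Payoffs and priors}
Agent $(j,t)$ chooses $a_{j,t}$ to minimize her expectation of
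$(a_{j,t}-\theta_t)^2$. Like DGH, we work with a diffuse prior. They
handle normal priors by a linear change of variables, and Appendix
\ref{app:prior} gives a direct argument for the correctly specified one.

\section{Best responses and equilibrium}\label{sec:eq}

For centered random variables write $\ip XY=\mathbb E[XY]$ and
$\|X\|^2=\ip XX$. When predecessors use linear rules, a Bayesian with a
diffuse prior plays the minimum-variance combination, with weights
summing to one, of her signal and her rescaled observations (DGH,
Section 3.1). For agent $(j,t+1)$ this minimization has two stages.

First she estimates $\theta_t$. Her observations have errors
$x_h^\ell=\rho^\ell a_{h,t-\ell}-\theta_t$ for $h\in N_j$ and
$0\le\ell<m$. Let
\[
e_j=\sum_{h,\ell}W^\ell_{jh}\,x^\ell_h,\qquad
\sum_{h,\ell}W^\ell_{jh}=1,\qquad W^\ell_{jh}=0\ \text{ for }h\notin N_j,
\]
be the shortest vector in the affine hull of these errors. Her
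\emph{social signal} is $\theta_t+e_j$, and her \emph{aggregation error}
is $\kappa_j^2=\|e_j\|^2$. Since $e_j$ is orthogonal to every direction
in the affine hull, we have the first-order condition
\begin{equation}\label{eq:foc}
\ip{e_j}{x^\ell_h}=\kappa_j^2\qquad\text{for all }h\in N_j,\ 0\le\ell<m.
\end{equation}

Second, she combines $\rho(\theta_t+e_j)$, whose error about
$\theta_{t+1}$ has variance $1+\rho^2\kappa_j^2$, with her private
signal. The weight on the former is
$\gamma_j=\sigma_j^2/(\sigma_j^2+1+\rho^2\kappa_j^2)$, so that
\begin{equation}\label{eq:action}
a_{j,t+1}-\theta_{t+1}=(1-\gamma_j)\eta_{j,t+1}+\gamma_j(\rho e_j-\nu_{t+1}).
\end{equation}

An \emph{equilibrium} is a profile of time-invariant weights
$(W,\gamma)$ that defines actions as convergent sums of past signals, and
that is the best response to the error covariances it generates.

\section{Why does diversity lead to good aggregation?}\label{sec:main}

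\subsection{Random networks and signal types}

A \emph{stochastic block model} $D$ has finitely many network types $k$,
with population shares $\alpha_k>0$, and finitely many signal variances
$\tau>0$. A share $q_{k\tau}$ of the type-$k$ nodes have variance $\tau$,
up to rounding. A node of type $k$ observes a node of type $k'$ with
probability $p_{kk'}$. Links may be directed or undirected, and distinct
links are independent. These parameters do not vary with $n$.

\begin{defn}
$D$ satisfies \emph{signal diversity} if for each $k$ there are a type
$k'$ and variances $\tau\ne\tau'$ such that $p_{kk'}$, $q_{k'\tau}$, and
$q_{k'\tau'}$ are all positive.
\end{defn}

Fix one such triple $(k',\tau,\tau')$ for each $k$, and set
\[
C_k=\frac{(\tau q_{k'\tau})^{-1}+(\tau' q_{k'\tau'})^{-1}}
{p_{kk'}\,\alpha_{k'}\,(1/\tau-1/\tau')^2},\qquad C^*=\max_kC_k .
\]

\subsection{The aggregation theorem}

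The following is Theorem 1 of DGH, with the constant made explicit.

\begin{thm}\label{thm:main}
Let $D$ satisfy signal diversity, let $m\ge1$ and $0<|\rho|\le1$, and let
$C>C^*$. With probability tending to one as $n\to\infty$, the realized
network has an equilibrium in which $\kappa_i^2\le C/n$ for every node
$i$.
\end{thm}

\subsubsection{The idea of the proof}

Consider an auxiliary economy in which all social errors are multiplied
by a common factor $\lambda\le1$ before agents act. The factor is the
largest one that keeps every variance at most $C/n$. Brouwer's theorem
gives a steady state, and our task is to show that $\lambda=1$ there.

The estimator in the introductory example gives
$\kappa_i^2\le(C^*+o(1))/n$, plus a term governed by the gap
$\bar e_I-\bar e_J$ between the average errors of two groups of $i$'s
neighbors. The two groups have the same network type. To bound the gap,
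we use \eqref{eq:foc} to write $j$'s weight on $h$ as the indicator of a
link times a number $g_{jh}$, up to a scale factor. The matrix $g$ is
endogenous, but its entries are inner products of short vectors. For
every such matrix, replacing link indicators by link probabilities has
little effect on group averages.

An exact identity then splits $\|\bar e_I-\bar e_J\|^2$ into a
nonpositive term and the small error from this replacement. Because of
that sign, we never have to show that similar agents use similar weights.
The squared gap is $o(1/n)$, so the cap is slack.

\section{Related literature}\label{sec:lit}

The theorem is due to DGH, and theirs is the only earlier proof we know.
It shows that agents of the same types use nearly equal weights, by means
of five families of neighbor and path counts, an asymptotic block-matrix
inversion, and a Taylor expansion. It then follows covariances through
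two rounds of updating. We use none of those estimates. We do take two
ideas from DGH: applying Brouwer's theorem to covariance matrices, and the
two-group estimator of Lemma \ref{lem:groups}. Earlier, \citet{FST}
studied minimum-variance updating about a random walk, including the
two-stage form of the best response, and analyzed its steady state on the
complete network.

The general tools are classical. Truncating a map and then removing the
truncation by an a priori bound is the method of \citet{Schaefer}.
Controlling a graph's spectrum through four-cycles is familiar from
\citet{CGW}. The matrices we call factorable are those whose
factorization ($\gamma_2$) norm is $O(1/n)$, and \eqref{eq:E} is a form of
the multiplier inequality going back to \citet{Schur}. The stability
argument in Step 4 is that of \citet{Stein}. Our contribution is the
cancellation argument in Step 3 and the resulting proof.

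\section{Discussion and extensions}\label{sec:disc}

\subsection{What the network must satisfy}
After Lemma \ref{lem:graph} the proof is deterministic. The conclusion
therefore holds on any sequence of networks whose neighborhoods have the
prescribed composition up to $o(n)$, and whose adjacency matrices are
within $o(n)$ of the matrix of link probabilities in operator norm. Under
these weaker bounds, Lemma \ref{lem:cancel} gives $o(1/n)$, which is all
that Step 4 uses.

\subsection{What is not claimed}
Theorem \ref{thm:main}, like the original, asserts that a good
equilibrium exists. We do not address uniqueness. Nor do we treat the
variants with sparser networks or an initial date, which DGH discuss
separately from the theorem.

\appendix

\section{Proof of Theorem \ref{thm:main} for $m=1$}\label{app:one}

\subsection{Notation and the network event}

We drop the lag superscript. Vectors carry the Euclidean norm and
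matrices the operator norm. All $O(\cdot)$ and $o(\cdot)$ bounds depend
only on $D,\rho,m$, and $C$. In particular they are uniform over nodes.
Let $A_{jh}=\mathbf 1\{h\in N_j\}$. Let $P_{jh}=p_{kk'}$ when $j$ has type
$k$ and $h$ has type $k'$, and put $B=A-P$.

\begin{lem}\label{lem:graph}
With probability tending to one, both of the following hold.
\begin{enumerate}
\item[(i)] For all $k,k',\tau$, each node of type $k$ has
$p_{kk'}\alpha_{k'}q_{k'\tau}\,n+O(n^{2/3})$ neighbors of type $k'$ and
variance $\tau$.
\item[(ii)] $\|B\|\le n^{7/8}$.
\end{enumerate}
\end{lem}

\begin{proof}
Apart from a possible self-link, each count in (i) is binomial with at
most $n$ trials. By the inequality of \citet{Hoeffding}, it deviates from
its mean by more than $n^{2/3}$ with probability at most
$2e^{-2n^{1/3}}$. There are $O(n)$ counts. For (ii),
\[
\|B\|^4\le\operatorname{tr}\big[(BB^\top)^2\big]
=\sum_{j,j',h,h'}B_{jh}B_{j'h}B_{j'h'}B_{jh'} .
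\]
A term with four distinct indices is a product of independent centered
variables, so it has mean zero. There are at most $6n^3$ other terms,
each at most $1$. Markov's inequality gives
$\mathbb P(\|B\|>n^{7/8})\le6n^{-1/2}$.
\end{proof}

From now on $n$ is large and the network is fixed and satisfies (i) and
(ii). By signal diversity, $|N_j|\ge cn$ for all $j$ and some constant
$c>0$.

\subsection{The four steps}

\subsubsection{Step 1: A fixed point with capped errors}

Let $\mathcal K$ be the compact convex set of positive semidefinite
$n\times n$ matrices with diagonal entries at most $C/n$. Given
$\Gamma\in\mathcal K$, take independent $u\sim\mathcal N(0,\Gamma)$,
$\eta_h\sim\mathcal N(0,\sigma_h^2)$, and $\nu\sim\mathcal N(0,1)$. Think
of $u_h$ as the social error of the current agent at node $h$. Following
\eqref{eq:action}, put
\begin{equation}\label{eq:x}
\gamma_h=\frac{\sigma_h^2}{\sigma_h^2+1+\rho^2\|u_h\|^2},\qquad
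x_h=(1-\gamma_h)\eta_h+\gamma_h(\rho u_h-\nu).
\end{equation}
The $\gamma_h$ are bounded away from $0$ and $1$. Hence the private noise
variances $d_h=(1-\gamma_h)^2\sigma_h^2$ are bounded away from $0$, and
$V=\Cov(x)\succeq\diag(d)$ is positive definite. The shortest vector
$e_j=\sum_hW_{jh}x_h$ in the affine hull of $\{x_h:h\in N_j\}$ therefore
has unique weights, which are continuous in $\Gamma$, and
$\kappa_j=\|e_j\|>0$. Define
\begin{equation}\label{eq:lambda}
\lambda=\min\Big\{1,\ \frac{\sqrt{C/n}}{\max_j\kappa_j}\Big\}.
\end{equation}
The map $\Gamma\mapsto\lambda^2\Cov(e)$ is continuous and sends
$\mathcal K$ into itself. By Brouwer's theorem it has a fixed point, at
which we work from now on:
\begin{equation}\label{eq:fixed}
\Cov(u)=\lambda^2\Cov(e).
\end{equation}

\subsubsection{Step 2: Comparing two groups}

Fix a node $i$ of type $k$, with its triple $(k',\tau,\tau')$. Let $I$ and
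$J$ be the sets of $i$'s neighbors of type $k'$ with variances $\tau$ and
$\tau'$, respectively, and let
\[
\phi=\mathbf 1_I/|I|-\mathbf 1_J/|J|.
\]
Then $\sum_j\phi_j=0$, $\sum_j|\phi_j|=2$, and $\|\phi\|=O(n^{-1/2})$.

\begin{lem}\label{lem:groups}
$\kappa_i^2\le(C_k+o(1))/n+O\big(\|\sum_j\phi_ju_j\|^2\big)$. In
particular, $\kappa_i^2=O(1/n)$.
\end{lem}

\begin{proof}
We have $1/\gamma_j-1=\sigma_j^{-2}+O(1/n)$, so
$\Delta:=\sum_j\phi_j/\gamma_j=1/\tau-1/\tau'+O(1/n)$ is bounded away from
zero. The weights $\phi_j/(\gamma_j\Delta)$ sum to one and are supported
in $N_i$. Since $\sum_j\phi_j=0$, the innovation $\nu$ drops out of the
resulting error:
\[
\sum_j\frac{\phi_j}{\gamma_j\Delta}\,x_j
=\frac1\Delta\sum_j\phi_j\Big(\frac1{\gamma_j}-1\Big)\eta_j
+\frac\rho\Delta\sum_j\phi_ju_j .
\]
The two sums on the right are orthogonal. The first term has variance
\[
\frac{1+o(1)}{\Delta^2}\Big(\frac1{\tau|I|}+\frac1{\tau'|J|}\Big)
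=\frac{C_k+o(1)}n
\]
by Lemma \ref{lem:graph}(i). Minimality of $e_i$ gives the first claim.
The second follows from $\|\sum_j\phi_ju_j\|\le2\sqrt{C/n}$.
\end{proof}

\subsubsection{Step 3: The groups' errors cancel}

For all $j$ and $h$, linked or not, define
\begin{equation}\label{eq:g}
g_{jh}=\kappa_j^2-\ip{e_j}{x_h}+d_hW_{jh}.
\end{equation}
If $h\in N_j$, the first two terms cancel by \eqref{eq:foc}. If
$h\notin N_j$, then $W_{jh}=0$. In both cases
\begin{equation}\label{eq:W}
d_hW_{jh}=A_{jh}\,g_{jh}.
\end{equation}

Call a matrix \emph{factorable} if its $(j,h)$ entry is $\ip{f_j}{f'_h}$
for vectors in some Euclidean space with $\|f_j\|=O(1/n)$ and
$\|f'_h\|=O(1)$. By rescaling, it suffices that
$\max_j\|f_j\|\cdot\max_h\|f'_h\|=O(1/n)$. A factorable matrix has entries
$O(1/n)$. A sum of boundedly many factorable matrices is factorable, by
concatenating the vectors.

\begin{lem}\label{lem:factor}
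The matrix $g$ is factorable.
\end{lem}

\begin{proof}
The noise $\eta_h$ enters $e_j$ only through $x_h$, so
$\ip{e_j}{(1-\gamma_h)\eta_h}=d_hW_{jh}$. Substituting \eqref{eq:x} into
\eqref{eq:g} gives
\[
g_{jh}=\kappa_j^2-\rho\gamma_h\ip{e_j}{u_h}+\gamma_h\ip{e_j}{\nu}.
\]
The first two terms are factorable because $\|e_j\|$ and $\|u_h\|$ are
$O(n^{-1/2})$. For the third, it suffices to show that
$\ip{e_j}\nu=O(1/n)$. Now $\sum_hd_hW_{jh}^2\le\kappa_j^2=O(1/n)$ and
$|N_j|\ge cn$, so some $h\in N_j$ has $W_{jh}=O(1/n)$. For this $h$,
\eqref{eq:W} gives $g_{jh}=O(1/n)$. The display then gives
$\ip{e_j}\nu=O(1/n)$.
\end{proof}

\begin{lem}\label{lem:cancel}
$\|\sum_j\phi_je_j\|^2=O(n^{-9/8})$.
\end{lem}

\begin{proof}
Put $y=\sum_j\phi_je_j$ and
\[
S_h=\sum_j\phi_jW_{jh},\qquad G_h=\sum_j\phi_jg_{jh},\qquad
E_h=\sum_j\phi_jB_{jh}g_{jh}.
\]
Then $y=\sum_hS_hx_h$ and $\sum_hS_h=\sum_j\phi_j=0$. All $j$ in the
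support of $\phi$ have the same network type, so they share a value
$P_{jh}=p_h\in[0,1]$. Multiplying \eqref{eq:g} and \eqref{eq:W} by
$\phi_j$ and summing over $j$ gives
\[
\ip y{x_h}=\sum_j\phi_j\kappa_j^2+d_hS_h-G_h,\qquad d_hS_h=p_hG_h+E_h .
\]
The sum $\sum_j\phi_j\kappa_j^2$ does not depend on $h$, so it drops out
of $\|y\|^2=\sum_hS_h\ip y{x_h}$. This leaves the identity
\begin{equation}\label{eq:key}
\|y\|^2=\sum_hS_h(d_hS_h-G_h)
=\sum_h\frac{-p_h(1-p_h)G_h^2+(2p_h-1)G_hE_h+E_h^2}{d_h}.
\end{equation}
The first term in the numerator is nonpositive. Hence
$\|y\|^2=O(\|G\|\|E\|+\|E\|^2)$.

Each $G_h$ is $O(1/n)$, so $\|G\|=O(n^{-1/2})$. To bound $E$, write
$g_{jh}=\ip{f_j}{f'_h}$ as in Lemma \ref{lem:factor}. Then
$E_h=\ip{\sum_jB_{jh}\phi_jf_j}{f'_h}$. Applying Cauchy--Schwarz, and then
the operator norm bound to each coordinate of the $f_j$, we get
\begin{equation}\label{eq:E}
\|E\|^2\le\max_h\|f'_h\|^2\,\sum_h\Big\|\sum_jB_{jh}\phi_jf_j\Big\|^2
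\le\max_h\|f'_h\|^2\,\|B\|^2\sum_j\phi_j^2\|f_j\|^2 .
\end{equation}
Thus $\|E\|=O(\|B\|\,n^{-3/2})=O(n^{-5/8})$, and the lemma follows.
\end{proof}

\subsubsection{Step 4: The cap is slack}

By \eqref{eq:fixed}, $\|\sum_j\phi_ju_j\|=\lambda\|\sum_j\phi_je_j\|$.
Lemmas \ref{lem:groups} and \ref{lem:cancel} now give
\[
\max_i\kappa_i^2\le\frac{C^*+o(1)}n<\frac Cn .
\]
So $\lambda=1$ by \eqref{eq:lambda}. In particular $\|u_j\|=\kappa_j$, and
$(W,\gamma)$ is the best response to $V$.

It remains to check that playing these weights forever generates $V$. Let
$M=\rho\diag(\gamma)W$ and $\zeta_h=(1-\gamma_h)\eta_h-\gamma_h\nu$. The
matrix $Q=\Cov(\zeta)$ is positive definite. Since $\Cov(u)=WVW^\top$,
\eqref{eq:x} gives $V=MVM^\top+Q$. Iterating,
\[
\sum_{b\ge0}M^bQ(M^b)^\top\preceq V .
\]
Therefore $M^b\to0$, necessarily at a geometric rate, and the sum equals
$V$. The rule $a_t=Ma_{t-1}+\diag(1-\gamma)s_t$ thus defines actions as
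convergent sums of past signals. By \eqref{eq:action} their errors are
$\sum_{b\ge0}M^b\zeta_{t-b}$, where $\zeta_t$ is $\zeta$ formed from the
date-$t$ shocks. These errors have covariance $V$. Hence $(W,\gamma)$ is
an equilibrium, and its aggregation errors are the $\kappa_i^2<C/n$.
\qed

\section{Proof of Theorem \ref{thm:main} for longer memory}\label{app:memory}

We follow the same four steps on the same network event. The one new
feature is that an observed action can contain the private noise of an
older observed action.

\runin{Step 1}
A \emph{window} is a centered Gaussian vector
$(\eta^\ell_h,\nu^\ell,u^\ell_h)$, indexed by nodes $h$ and lags
$0\le\ell<m$, such that:
\begin{enumerate}
\item[(a)] the $\eta_h^\ell$ and $\nu^\ell$ are independent, with
variances $\sigma_h^2$ and $1$;
\item[(b)] $u_h^\ell$ is orthogonal to all $\eta^b_{h'}$ and $\nu^b$ with
$b\le\ell$;
\item[(c)] $\|u^\ell_h\|^2\le C/n$.
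\end{enumerate}
The covariance matrices of windows form a nonempty compact convex set.
Define $\gamma^\ell_h$ from $u_h^\ell$ as in \eqref{eq:x}, and put
\begin{equation}\label{eq:xl}
x^\ell_h=\rho^\ell\big[(1-\gamma_h^\ell)\eta_h^\ell
+\gamma_h^\ell(\rho u^\ell_h-\nu^\ell)\big]-\sum_{b<\ell}\rho^b\nu^b .
\end{equation}
This is the error of the rescaled action taken $\ell$ periods ago. The
$x_h^\ell$ are linearly independent: in a nontrivial combination, choose
a term $(h,\ell)$ with the smallest lag and take the inner product with
$\eta^\ell_h$. So $e_j$, $W^\ell$, and $\kappa_j>0$, defined as in Section
\ref{sec:eq}, are continuous in the covariance matrix. The same holds for
$\lambda$, defined by \eqref{eq:lambda}.

Form a new window by increasing every lag by one, discarding lag $m$, and
placing fresh shocks and $\lambda e$ at lag $0$. Conditions (a)--(c) are
preserved, so Brouwer's theorem gives a window whose covariance matrix is
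unchanged. Write $L^\ell_{jh}=\ip{e_j}{\eta_h^\ell}$. Invariance under the
shift gives
\begin{equation}\label{eq:shift}
\Cov(u^\ell)=\lambda^2\Cov(e),\qquad
\ip{u^b_j}{\eta^\ell_h}=\lambda L^{\ell-b-1}_{jh}\quad(b<\ell).
\end{equation}
In particular $\gamma_h^\ell=\gamma_h$ does not depend on $\ell$.

\runin{Step 2}
Lemma \ref{lem:groups} holds with $u^0$ in place of $u$, because its
estimator needs only the lag-$0$ observations. Thus $\kappa_j^2=O(1/n)$
for all $j$.

\runin{Step 3}
Let $d^\ell_h=\rho^{2\ell}(1-\gamma_h)^2\sigma_h^2$, which is bounded away
from zero. Define $g^\ell$ by \eqref{eq:g}, using $x^\ell$, $d^\ell$, and
$W^\ell$. As before, $d_h^\ell W^\ell_{jh}=A_{jh}g^\ell_{jh}$. Write
$c^\ell_j=\ip{e_j}{\nu^\ell}$. Expanding $e_j$ and using (b) and
\eqref{eq:shift}, we find
\begin{equation}\label{eq:L}
L^\ell_{jh}=\rho^\ell(1-\gamma_h)\sigma_h^2W^\ell_{jh}+H^\ell_{jh},
\qquad
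H^\ell=\lambda\sum_{b<\ell}\rho^{b+1}W^b\diag(\gamma)L^{\ell-b-1}.
\end{equation}
From \eqref{eq:xl} and \eqref{eq:L},
\begin{align}
\ip{e_j}{x_h^\ell}&=\rho^\ell(1-\gamma_h)L^\ell_{jh}
+\rho^{\ell+1}\gamma_h\ip{e_j}{u_h^\ell}
-\rho^\ell\gamma_hc^\ell_j-\sum_{b<\ell}\rho^bc^b_j,\label{eq:ex}\\
g^\ell_{jh}&=\kappa_j^2-\rho^\ell(1-\gamma_h)H^\ell_{jh}
-\rho^{\ell+1}\gamma_h\ip{e_j}{u_h^\ell}
+\rho^\ell\gamma_hc^\ell_j+\sum_{b<\ell}\rho^bc^b_j.\label{eq:gl}
\end{align}

\begin{lem}\label{lem:lags}
For each $\ell<m$, the matrix $g^\ell$ is factorable, and all entries of
$c^\ell$, $W^\ell$, and $L^\ell$ are $O(1/n)$.
\end{lem}

\begin{proof}
Suppose the claim holds for all lags below $\ell$, which is vacuous when
$\ell=0$. Bessel's inequality gives
$\sum_h(L^\ell_{jh})^2/\sigma_h^2\le\kappa_j^2=O(1/n)$, so some $h\in N_j$
has $L^\ell_{jh}=O(1/n)$. For this $h$, the left side of \eqref{eq:ex}
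equals $\kappa_j^2$, and every term except the one in $c_j^\ell$ is known
to be $O(1/n)$. Hence $c^\ell_j=O(1/n)$.

A product of two $n\times n$ matrices with entries $O(1/n)$ is factorable,
since their rows and columns have length $O(n^{-1/2})$. So $H^\ell$ is
factorable, and by \eqref{eq:gl} so is $g^\ell$. The entries of $W^\ell$
are then $O(1/n)$ because $d_h^\ell W^\ell_{jh}=A_{jh}g^\ell_{jh}$. Those
of $L^\ell$ are $O(1/n)$ by \eqref{eq:L}.
\end{proof}

Lemma \ref{lem:cancel} now follows as before. The identity \eqref{eq:key}
holds with the sum running over pairs $(h,\ell)$, and \eqref{eq:E} applies
to each of the $m$ lags.

\runin{Step 4}
As before, $\max_i\kappa_i^2<C/n$ and $\lambda=1$, so $(W,\gamma)$ is the
best response to $V=\Cov(x)$. With primes marking the new window and its
fresh shocks,
\[
x'^{\,0}_j=(1-\gamma_j)\eta'_j
+\gamma_j\Big(\rho\sum_{h,\ell}W^\ell_{jh}x^\ell_h-\nu'\Big),\qquad
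x'^{\,\ell+1}_h=\rho x^\ell_h-\nu' .
\]
Write this as $x'=Mx+\zeta$, where $\zeta$ collects the fresh shocks. Since
$\Cov(x')=V$, we have $V=MVM^\top+Q$ with $Q=\Cov(\zeta)$.

The matrix $\sum_{b<m}M^bQ(M^b)^\top$ is the covariance after $m$ steps of
this recursion started from zero. It is positive definite, by the
smallest-lag argument of Step 1. The argument of Appendix \ref{app:one},
applied to $M^m$, shows that $M^b\to0$ geometrically and that
$V=\sum_{b\ge0}M^bQ(M^b)^\top$. Under the weights $(W,\gamma)$, the vector
$(\rho^\ell a_{h,t-\ell})_{h,\ell}$ follows a recursion with the same
matrix $M$, driven by the signals. So actions are convergent sums of past
signals, their errors have covariance $V$, and $(W,\gamma)$ is the
required equilibrium. \qed

\section{The stationary prior}\label{app:prior}

Suppose $|\rho|<1$ and agents hold the prior
$\mathcal N(0,1/(1-\rho^2))$. A social signal is now the orthogonal
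projection of $\theta_t$ on the span of the observed actions.
Equivalently, every agent's affine hull gains one more point,
$x_*=-\theta_t$, the error made by guessing zero. Equation
\eqref{eq:foc} holds for $x_*$ too, and \eqref{eq:action} is unchanged.
Three adjustments to Appendix \ref{app:memory} give the theorem with the
same constant.

First, add to the window the state $\vartheta$ from $m$ periods ago. It
has variance $1/(1-\rho^2)$ and is orthogonal to the window's shocks. Set
$x_*=-\rho^m\vartheta-\sum_{b<m}\rho^b\nu^b$, and let the shift replace
$\vartheta$ by $\rho\vartheta+\nu^{m-1}$. Since $x_*$ is nonzero and
orthogonal to every $\eta_h^\ell$, linear independence and \eqref{eq:L}
are unaffected. So are Lemmas \ref{lem:groups} and \ref{lem:lags}.

Second, the new point contributes nothing to \eqref{eq:key}, because
$\ip y{x_*}=\sum_j\phi_j\kappa_j^2$ by \eqref{eq:foc}.

Third, in Step 4 the vector $x$ gains the coordinate $x_*$, which evolves
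by $x_*'=\rho x_*-\nu'$. After $m$ steps from zero this coordinate is a
nonzero combination of innovations alone, so the $m$-step covariance is
still positive definite. Thus the enlarged matrix $M$ has spectral radius
below one. It is block triangular, so the same is true of the block that
governs actions, and the proof concludes as before.

\end{document}
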